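\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{say}[thm]{}
\newtheorem{exmp}[thm]{Example}
\newtheorem{ques}[thm]{Question}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\z}{{\mathbb Z}}
\newcommand{\p}{{\mathbb P}}
\newcommand{\q}{{\mathbb Q}}
\newcommand{\qtq}[1]{\quad\mbox{#1}\quad}

\begin{document}

\title{Homology fiber bundles as ample divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This note answers a question of Fujita from 1980 about fibrations of ample
divisors. We work over $\CC$ and begin by recalling two notions.

\begin{defn}\label{main.defn}
Following Fern\'andez de Bobadilla and Koll\'ar \cite{bk}, a proper morphism
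$F:M\to S$ is a {\it $\q$-homology fiber bundle} if $S$ is covered by open sets $V$
such that $H_*\bigl(F^{-1}(y),\q\bigr)\to H_*\bigl(F^{-1}(V),\q\bigr)$ is bijective
for all $y\in V$. Equivalently, the sheaves $R^jF_*\q$ are local systems.
Smooth proper morphisms are examples. There are others, even when $M$ is smooth
and the coefficients are integral \cite{ck, cksw}.

Let $R$ be $\z$ or $\q$. An {\it $R$-homology cell} is a pair $(X,Y)$, where $X$ is
a smooth projective variety, $Y\subset X$ is a smooth ample divisor and
$X\setminus Y$ has the $R$-homology of a point. It is {\it standard} if
$X\cong\p^n$ and $Y$ is a hyperplane.
\end{defn}

Let $F:M\to S$ be a surjective morphism with connected fibers between smooth
projective varieties, $\dim S\geq 1$. Let $D\subset M$ be a smooth ample divisor
such that $F|_D$ is smooth. Sommese \cite[Prop.V]{som} proved that
$\dim M\geq 2\dim S$. Fujita \cite[4.5]{fuj-lef} asked about the two extremal
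cases. We use the formulation of \cite{lp}.

\begin{ques}\label{fujita.ques}
Assume that $\dim M$ is $2\dim S$ or $2\dim S+1$. Is $F$ a $\p^n$-bundle, with $D$
a bundle of hyperplanes?
\end{ques}

The best result so far is due to Li and Peternell \cite[Thm.1.10]{lp}, who give a
positive answer when the fiber dimension $n$ is not $3$ modulo $4$. We remove this
restriction. The proof shows that smoothness can be weakened to a homological
condition.

\begin{thm}\label{main.thm}
Let $M$ be a smooth projective variety, $D\subset M$ a smooth ample divisor and
$F:M\to S$ a surjective morphism with connected fibers onto a normal projective
variety of dimension $s\geq 1$. Assume that $F$ and $F|_D$ are $\q$-homology fiber
bundles. Then $\dim M\geq 2s$.

If $\dim M\leq 2s+1$ then $S$ is smooth, $F$ is a $\p^n$-bundle and $D$ is a
bundle of hyperplanes.
\end{thm}

\begin{cor}\label{main.cor}
The answer to Question \ref{fujita.ques} is positive in all dimensions.
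\end{cor}

The conclusion fails for $\dim M=2s+2$; see Example \ref{sharp.exmp}.

\begin{say}[Origin of the question]\label{origin.say}
In the extremal cases Sommese's argument shows that the fibers are homology cells.
Thus Question \ref{fujita.ques} would follow from the second of three conjectures
made in \cite{fuj-top}. In each of them $n=\dim X$.

{\it Conjecture $A_n$.} If $X$ is a compact K\"ahler manifold and $Y$ is a smooth
divisor with contractible complement, then $(X,Y)$ is standard.

{\it Conjecture $B_n$.} Every $\z$-homology cell $(X,Y)$ is standard.

{\it Conjecture $C_n$.} A Fano manifold $X$ with the integral cohomology ring of
$\p^n$ is isomorphic to $\p^n$.

Fujita showed that $C_n\Rightarrow B_n\Rightarrow A_n$. Conjecture $C_n$ is known
for $n\leq 6$ \cite{fuj-top, lw}, and Debarre \cite{deb} has partial results for
$n=7$. Conjecture $B_n$ was proved by Peternell \cite{pet} for even $n$ and in
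\cite{lp} for $n\not\equiv 3\bmod 4$. The case $X\setminus Y\cong\CC^n$ was settled
for every $n$ by C.~Li and Zhou \cite{lz}.

We do not pass through $B_n$. As in \cite{bk}, we use only that the homology of the
fibers is constant, and we reduce to 1-parameter families. Over a curve this
determines the Hodge numbers of the two total spaces. The Chern number identity that
Peternell applied to one fiber can then be applied to the total spaces as well, and
the new equations exclude the case that he had to leave open.
\end{say}

In the second half of the note we return to a single fiber and prove the following.

\begin{thm}\label{B.thm}
Conjectures $A_n$ and $B_n$ hold if $n\not\equiv 15\bmod 16$.
\end{thm}

\begin{thm}\label{C.thm}
Conjecture $C_n$ holds for infinitely many $n$. More precisely, it holds in the
following cases, where $p\geq 5$ is a prime.
\begin{enumerate}
\item $n=7$.
\item $n=2p-1$ and no positive divisor of $n$ less than $p$ is congruent to $p$
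modulo $8$. (For example $n=9,13,37,57,61,73,85$.)
\item $n=p-1$, $p\equiv 3\bmod 8$ and every odd prime factor of $n$ is
$\equiv\pm1\bmod 8$. (For example $n=82,178,226$.)
\end{enumerate}
\end{thm}

These two theorems are partial results. We do not know whether $B_{15}$ or $C_8$
holds.

\begin{say}[Results used]\label{tools.say}
We rely on the following four theorems.

(\ref{tools.say}.1) \cite{lw} For a compact K\"ahler manifold of dimension $m$, the
Chern numbers $c_m$ and $c_1c_{m-1}$ are determined by the Hodge numbers. In
particular, if its Betti numbers are those of $\p^m$, then
$$
c_m=m+1\qtq{and} c_1c_{m-1}=\tfrac12 m(m+1)^2.
$$

(\ref{tools.say}.2) \cite{ko} Let $L$ be ample on a smooth projective $n$-fold $X$
and assume that $c_1(X)=r\,c_1(L)$ with $r\geq n+1$. Then
$(X,L)\cong\bigl(\p^n,\OO(1)\bigr)$.

(\ref{tools.say}.3) \cite{miy}, \cite[Thm.3.1]{adk} If $M\to C$ is a surjective
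morphism from a smooth projective variety to a smooth curve, then $-K_{M/C}$ is not
ample.

(\ref{tools.say}.4) \cite[2.12]{fuj-adj} Let $F:M\to S$ be a surjective
equidimensional morphism from a smooth projective variety to a normal one, and $L$
an ample line bundle. If a general polarized fiber is $\bigl(\p^n,\OO(1)\bigr)$,
then $S$ is smooth and $(M,L)\cong\bigl(\p(E),\OO(1)\bigr)$ for a vector bundle $E$
on $S$.
\end{say}

The first part of the next lemma goes back to \cite{som, fuj-top}; compare the proof
of \cite[Prop.18]{bk}. The second part is Peternell's; see \cite[Prop.3.3]{lp}. We
include the proof since we need rational coefficients.

\begin{lem}\label{cell.lem}
Let $(X,Y)$ be an $R$-homology cell of dimension $n\geq 2$ and $h$ the class of
$Y$. Then
\begin{enumerate}
\item $H^*(X,R)=R[h]/(h^{n+1})$ and $H^*(Y,R)=R[h]/(h^{n})$,
\item $c_1(X)=rh$ where $r=n+1$ or $r=\frac12(n+1)$.
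\end{enumerate}
\end{lem}

Proof. Set $U:=X\setminus Y$. Since $H^i_c(U,R)=0$ for $i<2n$, restriction
$H^i(X,R)\to H^i(Y,R)$ is bijective for $i\leq 2n-2$. Since $H^i(U,R)=0$ for $i>0$,
we have $H^1(X,R)=0$ and the Gysin maps $H^i(Y,R)\to H^{i+2}(X,R)$ are bijective for
$i\geq 0$. The composite is cup product with $h$. This gives (1).

By (\ref{tools.say}.1), applied to $X$ and to $Y$, we have $r\neq 0,1$, and the
degree $n-1$ part of $c(X)|_Y=(1+h)c(Y)$ becomes
$$
\frac{n(n+1)^2}{2r}=n+\frac{(n-1)n^2}{2(r-1)}.
$$
This simplifies to $(r-n-1)(2r-n-1)=0$. \qed

\subsection*{Families over a curve}{\ }

Two examples show what can be expected.

\begin{exmp}\label{quadric.exmp}
The complement of a smooth quadric $Y\subset\p^{2k}$ retracts onto
${\mathbb R}\p^{2k}$. So $(\p^{2k},Y)$ is a $\q$-homology cell, and it realizes the
second value of $r$ in Lemma \ref{cell.lem}. Thus rational homology alone does not
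determine a single fiber.
\end{exmp}

\begin{exmp}\label{sharp.exmp}
For $n\geq s$, the divisor $(x_0y_0+\cdots+x_sy_s=0)\subset
\p^s_{\mathbf x}\times\p^n_{\mathbf y}$ is ample and smooth over $\p^s$. So both
extremal cases occur for every $s$.

Next let $B$ be a smooth projective curve. Choose sections
$\sigma_0,\dots,\sigma_{s+1}$ of a very ample line bundle on $\p^s\times B$ without
common zeros. Then
$$
D:=\bigl(\textstyle\sum_j\sigma_jy_j=0\bigr)\subset
M:=\p^s\times B\times\p^{s+1}_{\mathbf y}
$$
is ample and smooth over $\p^s$. Here $\dim M=2s+2$ and the fibers
$B\times\p^{s+1}$ are not projective spaces.
\end{exmp}

The main step is that only the standard cell appears in a family with ample
boundary.

\begin{prop}\label{curve.prop}
Let $M$ be a smooth projective variety, $D\subset M$ a smooth ample divisor and
$F:M\to C$ a morphism onto a smooth curve. Assume that $F$ and $F|_D$ are
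$\q$-homology fiber bundles and that a general fiber $(X,Y)$ of $(M,D)$ is a
$\q$-homology cell. Then $(X,Y)$ is standard.
\end{prop}

Proof. Set $n:=\dim X$. The case $n=1$ is clear, so let $n\geq 2$. Let
$h,\phi\in H^2(M,\q)$ be the classes of $D$ and of a fiber. Note that $\phi^2=0$.

By Lemma \ref{cell.lem}, the classes $1,h,\dots,h^n$ give a basis of the cohomology
of a general fiber. Since the $R^jF_*\q$ are local systems, they give a basis for
every fiber. Therefore
$$
H^*(M,\q)=\bigoplus_{i=0}^n h^i\cdot F^*H^*(C,\q).
$$
So $H^2(M,\q)=\q h\oplus\q\phi$, and $M$ has the Hodge numbers of $C\times\p^n$.
In the same way $D$ has the Hodge numbers of $C\times\p^{n-1}$.

Set $\epsilon:=\chi^{top}(C)$. Define $\gamma=\sum\gamma_i$ and
$\gamma'=\sum\gamma'_i$, with $\gamma_i,\gamma'_i\in H^{2i}(M,\q)$, by
$$
c(M)=(1+\epsilon\phi)\gamma\qtq{and}\gamma=(1+h)\gamma'.
$$
Then $c(D)=(1+\epsilon\phi)\gamma'|_D$, $\gamma|_X=c(X)$ and $\gamma'|_Y=c(Y)$.
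Expanding, we get
$$
\begin{array}{rcl}
c_{n+1}(M)&=&\gamma_{n+1}+\epsilon\, c_n(X),\\[1mm]
c_1c_n(M)&=&\gamma_1\gamma_n+\epsilon\bigl(c_n(X)+c_1c_{n-1}(X)\bigr).
\end{array}
$$
By (\ref{tools.say}.1), the Chern numbers of $M$ and $X$ in these formulas are the
same as for the product family $C\times\p^n\to C$. For the product $\gamma$ is
pulled back from $\p^n$, so $\gamma_{n+1}=\gamma_1\gamma_n=0$. Hence these two
numbers vanish on $M$ as well. The same argument applies to $D\to C$. In particular
$$
\gamma_1\gamma_n=0,\qquad h\gamma'_n=0,\qquad h\gamma'_1\gamma'_{n-1}=0.
\eqno{(\ref{curve.prop}.1)}
$$

Write $\gamma_1=rh+e\phi$ and $\beta:=h\gamma'_{n-1}$. Here $r$ is the number in
Lemma \ref{cell.lem}, so $r>0$. Since $\gamma_n=\gamma'_n+\beta$, the middle
equation of (\ref{curve.prop}.1) says that $h\gamma_n=h\beta$. Call this number $t$.
We also have
$$
\phi\gamma_n=\chi^{top}(X)=n+1,\qquad \phi\beta=\chi^{top}(Y)=n,\qquad
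\gamma'_1=(r-1)h+e\phi.
$$
The two other equations of (\ref{curve.prop}.1) now read
$$
rt+(n+1)e=0\qtq{and}(r-1)t+ne=0.
$$
Their difference gives $t=-e$, and therefore
$$
e\,(n+1-r)=0.
$$
The class $\gamma_1$ is that of $-K_{M/C}$. If $e=0$ then $-K_{M/C}$ is numerically
equivalent to $rD$, hence ample, contrary to (\ref{tools.say}.3). So $r=n+1$, and
(\ref{tools.say}.2) applies. \qed

\subsection*{Reduction to curves}{\ }

It remains to see that the fibers are homology cells. We adapt Sommese's argument,
using twisted coefficients to take care of the monodromy.

\begin{say}[Proof of Theorem \ref{main.thm}]
Set $f:=F|_D$ and $n:=\dim M-s$. Since $f_*\q$ is a nonzero local system, $f$ is
surjective and $n\geq 1$. Let $(X,Y)$ be a general fiber, $U:=X\setminus Y$ and
$G:M\setminus D\to S$ the restriction of $F$. The Gysin sequence
$$
R^{j-2}f_*\q\to R^jF_*\q\to R^jG_*\q\to R^{j-1}f_*\q\to R^{j+1}F_*\q
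$$
shows that $R^jG_*\q$ is a local system. Its general stalk is $H^j(U,\q)$.

Let $m$ be the largest index with $R^mG_*\q\neq 0$, and let ${\mathcal L}$ be the
dual of this local system. The corner term of the Leray spectral sequence gives
$$
H^{2s+m}\bigl(M\setminus D,G^*{\mathcal L}\bigr)\cong
H^{2s}\bigl(S,R^mG_*\q\otimes{\mathcal L}\bigr).
$$
The right hand side is nonzero, since the trace splits off a summand
$H^{2s}(S,\q)$. On the other hand $M\setminus D$ is smooth and affine, so it has the
homotopy type of a CW complex of dimension $\leq n+s$. Thus
$$
0\leq m\leq n-s.
$$
This proves that $\dim M\geq 2s$.

Assume now that $n\leq s+1$, so $m\leq 1$. We claim that $m=0$. This is clear if
$n=1$. If $n\geq 2$ then $Y$ is connected, and the exact sequence
$$
0\to H^1(X,\q)\to H^1(U,\q)\to H^0(Y,\q)\to H^2(X,\q)\to 0
$$
gives $b_2(X)=1$ and $b_1(U)=b_1(X)$. A nonzero holomorphic 1-form $\eta$ on $X$
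would give a nonzero class $[\eta\wedge\bar\eta]$ of square zero, which cannot be a
multiple of $[Y]$. So $b_1(X)=0$ and $(X,Y)$ is a $\q$-homology cell.

Let $C\subset S$ be the intersection of $s-1$ general very ample divisors. By
Bertini's theorem $C$, $F^{-1}(C)$ and $f^{-1}(C)$ are smooth. The two families over
$C$ are $\q$-homology fiber bundles by proper base change. So $(X,Y)$ is standard by
Proposition \ref{curve.prop}.

Finally, the dimension of a projective fiber is determined by its Betti numbers.
Hence all fibers of $F$ have dimension $n$ and all fibers of $f$ have dimension
$n-1$. We conclude by applying (\ref{tools.say}.4) to $L=\OO_M(D)$. \qed
\end{say}

\begin{say}[Proof of Corollary \ref{main.cor}]
If $\dim S=1$ then $n\leq 2$, and this case is contained in \cite[Thm.1.10]{lp}.
Let $s=\dim S\geq 2$. The critical locus of $F$ is disjoint from the ample divisor
$D$, so it is finite. It is also the locus where $T_M\to F^*T_S$ drops rank, so each
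of its components has codimension $\leq n+1$, that is, dimension $\geq s-1\geq 1$.
Hence it is empty. Thus $F$ and $F|_D$ are both smooth and Theorem \ref{main.thm}
applies. \qed
\end{say}

\subsection*{Congruences for a single fiber}{\ }

Without a family, we combine (\ref{tools.say}.1) with integrality. Congruences were
used for $n\leq 7$ in \cite{fuj-top, lw, deb}, one dimension at a time, and the
parity of $c_1$ was used in \cite{lp}. To obtain finer congruences for all $n$ we
expand the tangent bundle in line bundles.

\begin{say}[Notation]\label{notation.say}
Let $X$ be a smooth projective variety of dimension $n\geq 7$ with
$H^*(X,\z)=\z[h]/(h^{n+1})$, where $h=c_1(L)$ and $h^n=1$. We do not require $L$ to
be ample. Set $N:=n+1$ and write $c_i(X)=c_ih^i$ with $c_i\in\z$. By
(\ref{tools.say}.1)
$$
c_n=N\qtq{and} c_1c_{n-1}=N\tbinom N2.
\eqno{(\ref{notation.say}.1)}
$$
By the Atiyah--Hirzebruch spectral sequence, the topological $K$-group of $X$ is
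$\z[L]/(L-1)^N$. So $L,\dots,L^N$ is a basis, and there are integers $m_k$ such that
$$
[T_X]+1=\sum_{k=1}^N m_kL^k,\qquad \sum_k m_k=N,\qquad
c(X)=\prod_k(1+kh)^{m_k}.
$$
For $d\geq 2$ set $\mu_d:=\sum_{d\mid k}m_k$.
\end{say}

The next lemma is an integrality argument of the type introduced by Atiyah and Todd
\cite{at}.

\begin{lem}\label{mu.lem} With the above notation,
\begin{enumerate}
\item $2^{\lfloor n/2\rfloor+3}\mid\mu_2$ and $4\mid\mu_4$,
\item if $n\geq 14$ then $8\mid \mu_4$ and $2\mid\mu_8$,
\item if $n=7$ then $27\mid\mu_3$.
\end{enumerate}
\end{lem}

Proof. Set $q:=e^{-h}$, $x:=q-1$ and
$$
Q:=\prod_k\Bigl(\frac{1+q+\cdots+q^{k-1}}{k}\Bigr)^{m_k}\in 1+x\q[[x]].
$$
The Todd class of $X$ is $(-h/x)^NQ^{-1}$ and $dx=-q\,dh$. By Riemann--Roch,
$$
\chi\bigl(X,L^{-1}(L^{-1}-1)^i\bigr)=\pm\operatorname{Res}_{x=0}\,x^{i-N}Q^{-1}dx
\qtq{for} i\geq 0.
$$
Hence $Q^{-1}$ has integral coefficients in degrees $\leq n$, and $Q'/Q$ has
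integral coefficients in degrees $\leq n-1$. Set
$\tau_d(j):=\sum_\zeta(\zeta-1)^{-j}$, where $\zeta$ runs through the primitive
$d$th roots of unity. The coefficient of $x^{j-1}$ in $Q'/Q$ is
$-\sum_d\mu_d\tau_d(j)$. The number $\zeta-1$ is a unit at a prime $p$ unless $d$ is
a power of $p$. Therefore
$$
\sum_{i\geq 1}\mu_{p^i}\,\tau_{p^i}(j)\in\z_{(p)}\qtq{for} 1\leq j\leq n.
\eqno{(\ref{mu.lem}.4)}
$$
If $n=7$ then $\mu_d=0$ for $d>8$, and $\tau_3(6)=-2/27$ gives (3).

Now let $p=2$ and let $v$ be the 2-adic valuation. For $d=2^i$ and $e=d/2$, the
cyclotomic polynomial is $1+q^e=2w+x^e$ with $w\in 1+x\z[x]$. Thus $-\tau_d(j)$ is
the coefficient of $x^{j-1}$ in
$$
\frac{eq^{e-1}}{1+q^e}=eq^{e-1}\sum_{l\geq0}\frac{(-1)^lx^{el}}{(2w)^{l+1}},
\qtq{so} v\bigl(\tau_d(j)\bigr)\geq i-1-\lceil j/e\rceil.
\eqno{(\ref{mu.lem}.5)}
$$
In particular $\tau_8(j)$ is integral for $j\leq 8$, and $\tau_d(j)$ is integral for
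$d\geq 16$ and $j\leq 10$. For $d=8$ we have $w=1+2x+3x^2+2x^3$. The coefficient of
$x^9$ in $q^3x^8/(2w^3)$ is $-3/2$, so $v\bigl(\tau_8(10)\bigr)=-1$. Directly from
the definition,
$$
\tau_2(j)=(-2)^{-j},\qquad \tau_4(5)=\tfrac14,\qquad \tau_4(7)=-\tfrac18,\qquad
\tau_4(6)=\tau_4(10)=0.
$$

We apply (\ref{mu.lem}.4) several times. First $j=6$ gives $2^6\mid\mu_2$, and then
$j=5$ gives $4\mid\mu_4$. For $j=n$, all terms with $d\geq4$ now have valuation
$\geq 3-\lceil n/2\rceil$ by (\ref{mu.lem}.5). Hence
$v(\mu_2)-n\geq 3-\lceil n/2\rceil$, which proves (1). If $n\geq 14$ then
$2^{10}\mid\mu_2$, so $j=7$ gives $8\mid\mu_4$ and $j=10$ gives $2\mid\mu_8$. \qed

\begin{prop}\label{cong.prop} Let $X$ be as in (\ref{notation.say}).
\begin{enumerate}
\item If $n$ is odd then $c_1\equiv N\bmod 4$.
\item If $n\equiv 1\bmod 4$ then $c_1\equiv N\bmod 16$.
\item If $n\equiv 2\bmod 4$ then $c_1\equiv \pm N\bmod 8$.
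\item If $n=7$ then $c_1\neq 4$.
\end{enumerate}
\end{prop}

Proof. Define integers $a_i,b_j$ by
$$
\sum_i a_iz^i=\prod_{k\ {\rm odd}}\bigl(1+\tfrac{k-1}2z\bigr)^{m_k}\qtq{and}
\sum_j b_jz^j=\prod_{k\ {\rm even}}\bigl(1+\tfrac k2z\bigr)^{m_k}.
$$
Modulo 2 the first series is a power of $1+z$. So if $a_1$ is even, then $a_3$ is
even. The second series is $(1+z)^{\mu_2-\mu_4}$ modulo 2, so $b_1,b_2,b_3$ are even
by Lemma \ref{mu.lem}. Write $b_1=2\beta$ and $b_2=2\beta'$. Then
$$
4\beta^2-4\beta'=\sum_{k\ {\rm even}}\bigl(\tfrac k2\bigr)^2m_k\equiv
(\mu_2-\mu_4)+4(\mu_4-\mu_8)\mod 8,
$$
and Lemma \ref{mu.lem} gives
$$
\beta'\equiv\beta\bmod 2\qtq{if} n\geq 14.
\eqno{(\ref{cong.prop}.5)}
$$

With $t:=h/(1+h)$ we have $1+kh=(1+h)\bigl(1+(k-1)t\bigr)$, hence
$$
c(X)=(1+h)^{N-\mu_2}\sum_{i,j}2^{i+j}a_ib_j\,t^ih^j.
$$
For $1\leq j\leq n$, the valuation of $\binom{\mu_2}{j}$ is at least
$\lfloor n/2\rfloor+3-\lfloor\log_2n\rfloor\geq 4$. So
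$(1+h)^{\mu_2}\equiv 1\bmod 16$, and we obtain
$$
c_1\equiv N+2a_1+4\beta,\qquad
c_{N-l}\equiv\sum_{i+j\leq 3}2^{i+j}a_ib_j\binom{N-i}{l+j}\mod 16
\eqno{(\ref{cong.prop}.6)}
$$
for $l=1,2$.

(1) Modulo 4 we get $N=c_n\equiv N+2a_1n$. Since $n$ is odd, $a_1$ is even, and so
$c_1\equiv N\bmod 4$.

(2) As we just saw, $a_1=2\alpha$ is even. By (\ref{cong.prop}.6)
$$
c_{n-1}\equiv\tbinom N2+4\alpha\tbinom{N-1}2+4a_2\tbinom{N-2}2+4\beta\tbinom N3
\mod 8.
$$
Since $N\equiv 2\bmod 4$, the first binomial coefficient is odd and the other three
are even. So $c_{n-1}\equiv\binom N2\bmod 8$. Dividing (\ref{notation.say}.1) by 2
we get $c_1/2\equiv N/2\bmod 8$.

(3) Write $N=4u+3$. Since $n$ is even, we may replace $L$ by $L^{-1}$, and this
changes the sign of the odd number $c_1$. So we may assume that
$c_1\equiv N\bmod 4$. Then $a_1=2\alpha$ is even, and so is $a_3$. Now
(\ref{cong.prop}.6) gives
$$
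N=c_n\equiv N+4\alpha(N-1)+4a_2(N-2)+4\beta\tbinom N2\mod 8,
$$
hence $a_2\equiv\beta\bmod 2$. It also gives $c_{n-1}=\binom N2+4\delta$, where
$$
\begin{array}{rcl}
\delta&\equiv&\alpha\binom{N-1}2+a_2\binom{N-2}2+\beta\binom N3+2\beta'\binom N4\\[1mm]
&\equiv&(2u+1)(\alpha+\beta)+2u(a_2+\beta')\mod 4.
\end{array}
$$
The last term is $0$ modulo 4. For $n\geq14$ this follows from (\ref{cong.prop}.5),
and for $n=10$ we have $u=2$. Finally $c_1\equiv N+4(\alpha+\beta)\bmod 16$ and
$\binom N2=N(2u+1)$. So (\ref{notation.say}.1) yields
$$
0\equiv(\alpha+\beta)\tbinom N2+N\delta\equiv 2N(2u+1)(\alpha+\beta)\mod 4.
$$
Thus $\alpha+\beta$ is even and $c_1\equiv N\bmod 8$.

(4) Assume that $c_1=4$. Then $c_6=56$ and $c_7=8$. This time we group the factors
$1+kh$ according to the class of $k$ modulo 3. Since $27\mid\mu_3$, we have
$(1-h)^{\mu_3}\equiv1\bmod 9$, so
$$
c(X)\equiv(1+h)^{\nu}(1-h)^{8-\nu}
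\Bigl(1+\frac{3e_1h}{1+h}+\frac{3e_2h}{1-h}+3e_3h\Bigr)\mod 9
$$
for some integers $\nu,e_1,e_2,e_3$. As $(1+h)^9(1-h)^{-9}\equiv1+6h^3\bmod 9$, we
may assume that $0\leq\nu\leq 8$, provided we add a term $3e_4h^3$ to the last
factor. Modulo 3 we find that $c_1\equiv2\nu-8$ and $c_7\equiv(-1)^\nu(2\nu-8)$.
This forces $\nu=3$. Set
$$
g:=(1+h)^3(1-h)^5=1-2h-2h^2+6h^3-6h^5+2h^6+2h^7\in\z[h]/(h^8).
$$
Let $\ell$ denote the sum of the coefficients of $h,h^6$ and $h^7$. Then
$\ell(g)=2$, while the values of $\ell$ on
$$
\frac{hg}{1+h},\quad\frac{hg}{1-h},\quad hg,\quad h^3g
$$
are $3,-3,-3,6$. Therefore $c_1+c_6+c_7\equiv2\bmod 9$. But
$4+56+8\equiv5\bmod 9$. \qed

\subsection*{Fujita's conjectures}{\ }

Both remaining theorems follow from Proposition \ref{cong.prop}.

\begin{say}[Proof of Theorem \ref{B.thm}]
It is enough to prove $B_n$, and we may assume that $n\geq 7$. Let $(X,Y)$ be a
$\z$-homology cell that is not standard. By Lemma \ref{cell.lem} and
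(\ref{tools.say}.2), $n$ is odd and $c_1=N/2$. Part (1) of Proposition
\ref{cong.prop} shows that $8\mid N$, and part (4) shows that $N\neq8$.

Thus $\dim Y\equiv2\bmod 4$ and $\dim Y\geq14$. Applying part (3) to $Y$ we get
$$
\tfrac12N-1\equiv\pm(N-1)\mod 8.
$$
The minus sign is impossible modulo 4. The plus sign gives $16\mid N$. \qed
\end{say}

\begin{say}[Proof of Theorem \ref{C.thm}]
Let $h$ be the ample generator. By (\ref{tools.say}.2) we have $0<c_1\leq N$, and it
is enough to show that $c_1=N$. By (\ref{notation.say}.1), $c_1$ divides $nN^2/2$.

If $n=7$ then $4\mid c_1$ and $c_1\neq 4$, so $c_1=8$.

In case (2) we have $c_1=2e$, where $e\equiv p\bmod 8$, $e\mid np^2$ and
$0<e\leq p$. If $e<p$ then $e\mid n$, which was excluded. So $c_1=2p=N$.

In case (3) we have $c_1\equiv\pm3\bmod 8$, while every divisor of $n/2$ is
$\equiv\pm1\bmod 8$. So $p\mid c_1$, and $c_1=p=N$. By Lemma \ref{sieve.lem} below,
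this case occurs for infinitely many $n$. \qed
\end{say}

For the last lemma we follow the method of Iwaniec \cite{iwa}; see also
\cite[Chap.14]{fi} and \cite{fhrss}. We give the argument because we need a
congruence condition at the prime 2.

\begin{lem}\label{sieve.lem}
There are infinitely many primes $p\equiv3\bmod 16$ such that every prime factor of
$(p-1)/2$ is $\equiv\pm1\bmod 8$.
\end{lem}

Proof. Fix $0<\epsilon<1/20$ and let $x$ be large in terms of $\epsilon$. All implied
constants are absolute. Let ${\mathcal A}$ be the set of numbers $(p-1)/2$, where
$p\leq x$ is a prime with $p\equiv3\bmod 16$. We sift ${\mathcal A}$ by the set
${\mathcal P}$ of primes $\equiv\pm3\bmod 8$, up to $z:=x^{1/2-2\epsilon}$.

The density at $\ell\in{\mathcal P}$ is $1/(\ell-1)$, so this is a sieve of dimension
$1/2$. By the Bombieri--Vinogradov theorem, $x^{1/2-\epsilon}=z^\sigma$ is a level of
distribution; here $1+2\epsilon\leq\sigma\leq2$. The lower bound function of the
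half-dimensional sieve is $\gg\sqrt{\sigma-1}$ for $1\leq\sigma\leq 2$
\cite[Chaps.11 and 14]{fi}. So the number of survivors is
$$
\gg\ \epsilon^{1/2}\,|{\mathcal A}|\prod_{\ell\in{\mathcal P},\ \ell<z}
\Bigl(1-\frac1{\ell-1}\Bigr)\ \gg\ \epsilon^{1/2}\frac{x}{(\log x)^{3/2}}.
$$

Each element of ${\mathcal A}$ is $1$ modulo 8, so it has an even number of prime
factors in ${\mathcal P}$, counted with multiplicity. Since $z^3>x$, a survivor has
either none or two. In the second case $p=2k\ell\ell'+1$, where
$z\leq\ell\leq\ell'$ are primes, $k\leq x^{4\epsilon}$, and all prime factors of $k$
are $\equiv\pm1\bmod 8$. For fixed $k$ and $\ell$, the upper bound sieve leaves
$\ll x/\bigl(\varphi(k)\,\ell\,(\log x)^2\bigr)$ choices for $\ell'$. By Mertens'
estimates,
$$
\sum_k\frac1{\varphi(k)}\ll(\epsilon\log x)^{1/2}\qtq{and}
\sum_{z\leq\ell\leq\sqrt x}\frac1\ell\ll\epsilon.
$$
So the second case accounts for $\ll\epsilon^{3/2}x/(\log x)^{3/2}$ survivors. For
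small $\epsilon$ this is less than half of the lower bound above. \qed

\begin{rem}
Proposition \ref{cong.prop} does not assume that $X$ is Fano, so it also bears on
the question of \cite{deb}: is a compact K\"ahler manifold with the integral
cohomology ring of $\p^n$ isomorphic to $\p^n$?

The answer is positive if $n=2p-1$, where $p\equiv5\bmod 8$ is prime and all prime
factors of $n$ are $\equiv1\bmod 8$. An example is $n=73$. Indeed, an integer
$e\equiv5\bmod 8$ that divides $np^2$ is then a positive multiple of $p$, so
$c_1=2e\geq N$.

For $n=7$, Debarre left open the cases $c_1\in\{\pm2,\pm4\}$. Proposition
\ref{cong.prop} removes three of them. We were not able to exclude $c_1=-4$.
\end{rem}

\end{document}
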